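# A one-page proof of the Ye–Barg theorem on optimal repair of MDS array codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye and Barg constructed two families of MDS array codes that repair any number of failed nodes from any number of helpers with the cut-set bandwidth, even when some helpers send wrong data. One family has optimal update and the other has optimal access. We show that both are instances of one Reed–Solomon code over the ring $F[x_1,\dots,x_n]/(f_1(x_1),\dots,f_n(x_n))$. A single degree argument then proves the theorem for both families, with the original codes and parameters. It also gives optimal access over smaller fields.

## 1. The theorem and its known proofs

Fix a finite field $F$ and integers $1\le k<n$, and put $r=n-k$. An $(n,k,l)$ *MDS array code* is a linear subspace of $(F^l)^n$ whose projection onto any $k$ of the $n$ *nodes* is bijective. For $1\le h\le r$ and $k\le d\le n-h$, put
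$$\beta=\frac{hl}{d-k+h}.$$

- The code has *universally error-resilient (UER) $(h,d)$-optimal repair* if, for every $t\ge0$, any $h$ nodes can be recovered from any $d+2t$ other nodes, called *helpers*. Each helper sends $\beta$ symbols computed from its own content, and up to $t$ helpers may send arbitrary wrong values.
- It has *UER $(h,d)$-optimal access* if, in addition, the symbols sent are stored coordinates.
- It has *optimal update* if, in systematic form, changing one information symbol changes only one symbol in each parity node.

The total download $(d+2t)\beta$ is the cut-set value [2–5]. Section 3.1 recalls the matching lower bound and its range of validity.

**Theorem 1** (Ye and Barg [1, Theorems VI.1 and X.1]). *Let $s=\operatorname{lcm}(1,\dots,r)$ and $l=s^n$.*

*(a) If $|F|\ge sn$, there is an explicit $(n,k,l)$ MDS array code with optimal update and with UER $(h,d)$-optimal repair for all $1\le h\le r$ and $k\le d\le n-h$ simultaneously.*

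*(b) If $|F|\ge n+1$, there is an explicit $(n,k,l)$ MDS array code with UER $(h,d)$-optimal access for all these $(h,d)$ simultaneously.*

Ye and Barg also note that encoding, decoding and repair in (a) need only matrices of size at most $n\times n$. We recover this too.

### Previous proofs

The proof in [1] treats the two families separately. For each, it shows that the data downloaded for one failure form an auxiliary MDS code, and then counts the overlap between successive repairs. Part (a) needs a nested induction to find a spanning set for the downloads, and another induction to count it. Part (b) needs a block Vandermonde lemma, invertibility computations along cycles of permutations, and its own inductive count.

Later work has mainly reduced $l$.

- Liu, Li and Tang [6] obtain optimal access for several values of $d$, with $h=1$.
- Li, Gadouleau, Wang and Zheng [7] treat both families with errors, for a fixed pair $(h,d)$ with $h\mid d-k$.
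- Zhang [8], extending a scheme of Ye [9], obtains optimal bandwidth for all $(h,d)$ with $l=sr^n$. This is the simplest earlier argument I know for the bandwidth statement. It repairs in two phases using auxiliary Reed–Solomon codewords. Its helpers send sums of symbols, so it does not give (b).

For (b) in full generality I know of no earlier proof simpler than the original.

### What is new

Section 2 proves both parts at once. It uses only Bézout's identity, polynomial interpolation and dimension counting. There are three simplifications.

1. The two families are instances of one code, written in different bases. In the monomial basis helpers just read coefficients, so the spanning-set problem disappears and the bandwidth is a single product.
2. Only one invertibility fact is needed: $x_i-x_j$ is a unit.
3. We never show that the downloads form an MDS code. Multiple failures, unused nodes and lying helpers are handled together, by examining the first failed node at which two candidate codewords differ.

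The argument also weakens the field-size condition in (b); see Corollary 3. It does not improve on the values of $l$ in [6–9].

### Credit

The two families and the node-by-node order of repair come from [1]. So do the telescoping product and, up to a shift, the coordinates read in (b). Viewing array codes as Reed–Solomon codes over a polynomial quotient ring goes back to Blaum and Roth [10]. Removing unused nodes with an annihilator polynomial is standard in Reed–Solomon repair [11, 12]. Papailiopoulos, Dimakis and Cadambe [13] related diagonal codes built from roots of unity to permutation codes by a change of basis. Chen, Ye and Barg [14] used changes of basis to obtain optimal access for scalar codes.

## 2. The proof

Let $f_1,\dots,f_n\in F[X]$ be monic and pairwise coprime, of degrees $s_1,\dots,s_n\ge1$. Put
$$R=F[x_1,\dots,x_n]/(f_1(x_1),\dots,f_n(x_n)).$$
The monomials $x^a=x_1^{a_1}\cdots x_n^{a_n}$ with $0\le a_j<s_j$ form an $F$-basis of $R$. We use it to identify $R$ with $F^l$, where $l=s_1\cdots s_n$. Below, "monomial" always means a member of this basis. Define
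$$\mathcal C=\Big\{(c_1,\dots,c_n)\in R^n:\ \sum_{j=1}^n x_j^uc_j=0\ \text{ for }0\le u<r\Big\}.$$
Taking $R$-linear combinations of these checks, every codeword satisfies
$$\sum_{j=1}^nP(x_j)\,c_j=0\qquad\text{for all }P\in R[X]\text{ with }\deg P<r. \tag{1}$$

**Theorem 2.** *The code $\mathcal C$ is an $(n,k,l)$ MDS array code.*

*Let $1\le h\le r$ and $k\le d\le n-h$. Put $\sigma_i=d-k+i$, and suppose that $\sigma_i\mid s_i$ for $1\le i\le h$. Call $x^a$ **marked** if $a_i\equiv-1\pmod{\sigma_i}$ for some $i\le h$. Then exactly $\beta$ monomials are marked. The marked coefficients of any $d+2t$ nodes outside $\{1,\dots,h\}$ determine $c_1,\dots,c_h$, even if up to $t$ of these nodes report wrong values.*

**Proof.** *Units.* Let $i\ne j$. Modulo $x_i-x_j$, the element $x_i$ is a root of both $f_i$ and $f_j$, so Bézout's identity gives $1\equiv0$. Hence $x_i-x_j$ is a unit of $R$.

*MDS property.* Suppose a codeword vanishes outside a set $T$ of $r$ nodes. For $i\in T$, take $P=\prod_{j\in T\setminus\{i\}}(X-x_j)$ in (1). This gives $P(x_i)c_i=0$, so $c_i=0$. Thus projection onto any $k$ nodes is injective. It is bijective because $\dim_F\mathcal C\ge nl-rl=kl$.

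*Count.* The exponents $a_1,\dots,a_h$ vary independently, so the fraction of unmarked monomials is
$$\prod_{i=1}^h\Big(1-\frac1{\sigma_i}\Big)=\prod_{i=1}^h\frac{d-k+i-1}{d-k+i}=\frac{d-k}{d-k+h}=1-\frac\beta l.$$

*Repair.* Suppose two codewords each match all but at most $t$ of the $d+2t$ reports. Then there is a set $D$ of $d$ helpers on which both match. Their difference $c$ is a codeword whose marked coefficients vanish at every node of $D$. We must show that $c_1=\dots=c_h=0$.

If not, let $i\le h$ be least with $c_i\ne0$. Let $K$ be the $F$-span of the monomials with $a_i\not\equiv-1\pmod{\sigma_i}$. Then $c_j\in K$ for $j\in D$. Also $x_jK\subseteq K$ for $j\ne i$, since multiplying by $x_j$ and reducing modulo $f_j(x_j)$ changes only the exponent of $x_j$.

Put
$$E=\{i+1,\dots,n\}\setminus D,\qquad g(X)=\prod_{e\in E}(X-x_e),\qquad w=g(x_i)\,c_i.$$
Since $g(x_i)$ is a unit, $w\ne0$. Since $\deg g=n-i-d=r-\sigma_i$, we may take $P=X^ug$ in (1) for $0\le u<\sigma_i$. The terms with $j<i$ or $j\in E$ vanish, leaving
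$$x_i^uw=-\sum_{j\in D}x_j^u\,g(x_j)\,c_j\ \in K\qquad(0\le u<\sigma_i). \tag{2}$$
The sum lies in $K$ because the multipliers $x_j^ug(x_j)$ do not involve $x_i$.

Let $m\le s_i-1$ be the degree of $w$ in $x_i$, and let $u\ge0$ be least with $m+u\equiv-1\pmod{\sigma_i}$. Then $u<\sigma_i$. Moreover $m+u\le s_i-1$, because $s_i-1\equiv-1\pmod{\sigma_i}$. So forming $x_i^uw$ involves no reduction, and $x_i^uw$ contains a monomial with $a_i=m+u$. This contradicts (2). ∎

**Proof of Theorem 1.** Take every $f_j$ of degree $s$, so that $l=s^n$. For every admissible $(h,d)$ and every $i\le h$ we have $1\le\sigma_i\le r$, and hence $\sigma_i\mid s$. By renumbering nodes and variables together, Theorem 2 applies to any $h$ failed nodes. It remains to choose the $f_j$.

*(b)* Take $f_j=X^s-\gamma^j$, where $\gamma$ is a primitive element of $F$. Since $|F|\ge n+1$, any two of these differ by a nonzero constant, so they are coprime. Node $j$ stores the coefficients of $c_j$, and a helper reads and sends the marked ones.

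*(a)* Choose disjoint sets $\Lambda_1,\dots,\Lambda_n\subseteq F$ of size $s$, and take $f_j=\prod_{\lambda\in\Lambda_j}(X-\lambda)$. Node $j$ stores the values of $c_j$ on the grid $\Lambda=\Lambda_1\times\dots\times\Lambda_n$. By interpolation in each variable this is a change of basis, so a helper can compute its marked coefficients and send them. In this basis the checks read
$$\sum_{j=1}^nz_j^u\,c_j(z)=0\qquad(z\in\Lambda,\ 0\le u<r). \tag{3}$$
These are separate Vandermonde systems, one for each $z$. Changing an information symbol at $z$ therefore changes only the parity symbols at $z$, which is optimal update. Likewise, encoding and erasure decoding invert only $r\times r$ matrices. ∎

These are exactly the codes of [1]. Equation (3) defines its Construction 3. For (b), identify $x^a$ with the standard basis vector $e_{-a}$, negating each digit modulo $s$. Multiplication by $x_j$ is then the matrix $A_j$ of its Construction 6.

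## 3. Complements

Nothing in this section is used above.

### 3.1. The matching lower bound

For completeness we give the standard cut-set argument [2–5, 7]. Let $h\le k$, which always holds at rate at least $1/2$. Consider any scheme that repairs $h$ nodes of an MDS array code from $d+2t$ helpers despite $t$ errors. Suppose helper $j$ sends $\beta_j$ symbols.

Let $S$ be any set of $d-k+h$ helpers. Split the other helpers into sets $Z,T,T'$ of sizes $k-h,t,t$. By the MDS property, the codewords vanishing on $Z$ correspond bijectively to the $|F|^{hl}$ possible contents of the failed nodes.

Suppose two of these codewords produced the same messages on $S$. The transcript that follows the first on $T$, the second on $T'$, and both on $S\cup Z$ would be within $t$ errors of each, so repair would fail. Hence $\sum_{j\in S}\beta_j\ge hl$. Averaging over $S$ gives
$$\sum_j\beta_j\ge(d+2t)\beta.$$

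When $d=k$ we have $\beta=l$ for every $h$, so the bound for all $h$ follows from the case $h=1$. Thus the download in Theorem 1 is the exact minimum whenever $h\le k$ or $d=k$.

The lower bound is quoted in [1] without this restriction, but the restriction is necessary. If $h>k$, $d>k$ and $t=0$, downloading $k$ whole nodes costs $kl<d\beta$ in any MDS code. In that range the theorem can only mean that the stated bandwidth is attained, which is what Section 2 proves.

### 3.2. Repairing family (a) with small matrices

As in [1], repair in family (a) reduces to scalar Reed–Solomon decoding. Let nodes $1,\dots,h$ fail. Partition $\Lambda_i$ into sets of size $\sigma_i$ for $i\le h$, and into singletons for $i>h$. This cuts $\Lambda$ into boxes $Q=Q_1\times\dots\times Q_n$.

By (3), the restriction of a codeword to $Q$ belongs to the code of Theorem 2 for the polynomials $p_j=\prod_{\lambda\in Q_j}(X-\lambda)$. Let each helper send its marked coefficients box by box. The total is again $\beta$, and computing them takes only one-variable interpolations on at most $r$ points.

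Suppose $c_1,\dots,c_{i-1}$ have been recovered. Let $L\subseteq Q$ be a line in direction $i$, obtained by fixing $z_j$ for all $j\ne i$. By Lagrange's formula,
$$y_j=\sum_{z\in L}\frac{c_j(z)}{p_i'(z_i)}$$
is the coefficient of $x_i^{\sigma_i-1}$ in the interpolant of $c_j$ on $Q$, evaluated at the fixed coordinates. So it can be computed from the marked coefficients. Summing (3) over $L$ with the same weights gives
$$\sum_{z\in L}z_i^u\,\frac{c_i(z)}{p_i'(z_i)}+\sum_{j\ne i}z_j^u\,y_j=0\qquad(0\le u<r).$$

These are the $r$ checks of a generalized Reed–Solomon code with distinct evaluation points. The unknown entries are the $\sigma_i$ entries coming from $c_i$ and $n-i-d-2t$ of the $y_j$. That makes $r-2t$ erasures, and at most $t$ other entries are wrong. The classical syndrome decoder corrects $r-2t$ erasures and $t$ errors by solving linear systems of order at most $r$ [15, Ch. 6]. This recovers $c_i$ on each line, and hence everywhere.

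### 3.3. Smaller fields

The proof of (b) used the field size only to find $n$ pairwise coprime monic polynomials of degree $s$.

**Corollary 3.** *Theorem 1(b) holds, with the same $l=s^n$, if $|F|\ge n$. It also holds if $F[X]$ contains $n$ monic irreducible polynomials of degree $s$, and in particular if $|F|^s\ge2sn$.*

**Proof.** In the first case take $f_j=X^s-\alpha_j$ with distinct $\alpha_j\in F$. In the second take distinct irreducible polynomials. There are at least $|F|^s/(2s)$ monic irreducible polynomials of degree $s$ over $F$ [16, Ch. 19]. ∎

For example, $r=4$ gives $s=12$, and there are $335$ irreducible binary polynomials of degree $12$. So with four parity nodes, $F=\mathbb F_2$ suffices for every $n\le335$. Expanding the symbols of the original code over a subfield also gives small fields, but it multiplies $l$ by the extension degree.
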